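# Noise-Induced Inhomogeneity of Neutrally Buoyant Particles at Vanishing Noise and Arbitrarily Small Stokes Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a bailout embedding have indicated that noise distributes neutrally buoyant particles unevenly even when they cannot separate spontaneously from the fluid. We prove that this effect has no lower threshold in Stokes number, and that it can survive the removal of the noise. We treat volume-preserving maps and time-periodic incompressible flows in any dimension. Whenever the drag exceeds twice the largest strain rate, the stationary density converges as the noise vanishes to the unique solution of an explicit variational problem. We compute this limit at small Stokes number for the standard map and for an oscillating cellular flow, and show that KAM islands make it nonuniform. The two models give opposite signs: particles gather in the vortex cores of the flow, but are depleted from the island cores of the map.

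## I. Introduction

A diffusing tracer in an incompressible flow ends up uniformly distributed. A small sphere need not, even if it has the density of the fluid. Babiano et al. [1] showed that such a sphere can leave its fluid trajectory where strain overcomes drag. Cartwright, Magnasco, and Piro [2] added noise to a discrete model of this motion, the bailout embedding [3], and reported from simulations that inhomogeneity extends to Stokes numbers too small for separation. With Tuval, they related the patterns to a local temperature of the velocity fluctuations [4]. These studies do not determine the density, how far down in Stokes number the effect reaches, or what remains of it as the noise vanishes.

Here we answer these questions for strong drag, both for the map of Ref. [2] and for the flow equation that it imitates. We identify the weak-noise limit of the density at fixed Stokes number, with no assumption on the orbit structure (Theorem 1). For the two examples of Ref. [2], we compute this limit and prove inhomogeneity at all sufficiently small Stokes numbers (Theorem 2). KAM islands sustain a contrast that does not vanish with the noise (Theorem 3). In the steady cellular flow, such a contrast persists at every Stokes number below the separation threshold (Theorem 4).

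The closest rigorous result is that of Mori, Sintavanuruk, and Van [5]. For heavy particles in steady flows, with Stokes number and diffusivity tending to zero together, they characterize the limiting density by an elliptic equation on the first integrals of the flow. Their clustering comes from the inertial drift of first order in the Stokes number, which vanishes for neutral particles [6]. Our equation has the same form, but the drift is generated by the noise. Since we keep the Stokes number fixed, its coefficients depend on entire fluid trajectories.

First integrals also govern large-drift eigenvalue problems [7] and stochastic averaging [8]. Qi, Shen, and Yi [9] obtained noise-uniform bounds for conservative flows with nondegenerate noise in the position, and drift induced by position-dependent friction is known in the small-mass limit [10]. The main new step here is a noise-uniform estimate for fluctuations that act only on the velocity and retain a finite memory.

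We introduce the flow model in Section II and the map in Section III. Section IV states the limit theorem and proves the estimate, and Section V completes the proof. We then turn to small Stokes numbers (Section VI), KAM islands (Section VII), and steady cells (Section VIII). Section IX discusses the scope of the results.

## II. Minimal Model

Let $u(x,t)$ be a smooth, incompressible, time-periodic velocity field on a flat torus $\mathbb T^d$. Write
$$J_{il}=\partial_lu_i,\qquad S=\tfrac12(J+J^T),\qquad D_t=\partial_t+u\cdot\nabla .$$
We take the Maxey–Riley equation for a neutral particle without the Faxén and history terms [1,2], and add a white-noise force. If $\sigma z$ is the slip velocity, then
$$\dot x=u+\sigma z,\qquad dz=-\Gamma z\,dt+\sqrt{2\gamma}\,d\xi_t,\qquad \Gamma=\gamma I+J. \tag{1}$$
Here $\gamma=2/(3\,\mathrm{St})$, $\xi_t$ is a Brownian motion, and $\sigma$ is the noise amplitude. Densities evolve by the operator
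$$\mathcal A_\sigma f=-D_tf-\sigma z\cdot\nabla f+\nabla_z\cdot(\Gamma zf)+\gamma\Delta_zf .$$

Let $\lambda=\sup|S|$, in operator norm. For $\gamma>\lambda$ the noiseless slip decays everywhere, so spontaneous separation is impossible. Our example is the cellular flow $u=(\partial_2\psi,-\partial_1\psi)$ with
$$\psi=A\cos(x_1+B\sin\omega t)\cos x_2,\qquad A>0. \tag{2}$$
It has $\lambda=A$, and its Okubo–Weiss parameter is
$$Q=-\det J=-\tfrac12A^2[\cos2(x_1+B\sin\omega t)+\cos2x_2].$$

## III. Discrete Dynamics

Let $T$ be a smooth volume-preserving diffeomorphism of $\mathbb T^d$. Its noisy bailout embedding [2] is
$$x_{n+1}=T(x_n)+\sigma z_n,\qquad z_{n+1}=e^{-\gamma}DT(x_n)z_n+\eta_n .$$
We take the $\eta_n$ independent with standard Gaussian density $g$. In the notation of Ref. [2], $\sigma^2=\varepsilon(1-e^{-2\gamma})$.

It is convenient to use $T(x_n)$ as the position variable, and to call it $x$ again. This composes the density with $T^{-1}$, which changes none of our conclusions. One step then reads
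$$x'=T(x+\sigma z),\qquad z'=K(x)z+\eta,\qquad K=e^{-\gamma}DT\circ T^{-1}. \tag{3}$$
We put $\mathcal A_\sigma=P_\sigma-I$, where
$$P_\sigma f(Tx,z')=\int f(x-\sigma z,z)\,g\big(z'-K(x-\sigma z)z\big)\,dz. \tag{4}$$

Let $e^\lambda$ be the larger of $\sup|DT|$ and $\sup|(DT)^{-1}|$. Again $\gamma>\lambda$ excludes separation. Our example is the standard map
$$T(x_1,x_2)=(x_1',\,x_2+x_1'),\qquad x_1'=x_1+\frac{k}{2\pi}\sin2\pi x_2. \tag{5}$$
For this map we set $Q=\operatorname{tr}DT-2=k\cos2\pi x_2$. In both examples $Q<0$ near elliptic fixed points, and $-\Delta Q=\nu Q$ for a constant $\nu>0$.

## IV. Noisy Dynamics

We treat the two models together. Let $X$ be $\mathbb T^d$ for maps, and $\mathbb T^d$ times the time circle for flows. We give $X$ unit volume, and write $\|\cdot\|$ for the norm of $L^2(X)$. The operators $\nabla$, $\operatorname{div}$, and $\Delta$ act on $x$ only, and matrix divergences are taken row by row. The symbol $\lesssim$ hides constants independent of small $\sigma$.

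For $\gamma>\lambda$, $|z|^2$ is a Lyapunov function. The map has a bounded, positive two-step transition density, and the flow is hypoelliptic and controllable. Hence there is a unique probability density $f$ with $\mathcal A_\sigma f=0$ [11]. All moments of $z$ are bounded uniformly in $\sigma$.

For flows, $f$ is smooth. For maps, $f$ is bounded, and $z$ has all exponential moments because $|z|$ is dominated by $\sum_n e^{-(\gamma-\lambda)n}|\eta_n|$. The particle density is $\rho_\sigma=\int f\,dz$.

Define matrix fields $C$ and $N$, and an operator $\mathcal F$, as follows. For flows,
$$D_tC+\Gamma C+C\Gamma^T=2\gamma I,\qquad -D_tN+JN+N\Gamma=\gamma I,\qquad \mathcal F(\rho)=N\operatorname{div}(\rho C). \tag{6}$$
For maps,
$$C\circ T=KCK^T+I,\qquad N=(DT)^{-1}[(I+NK)\circ T],\qquad \mathcal F(\rho)=\operatorname{div}(\rho C)+2N\operatorname{div}(\rho KC). \tag{7}$$
The slip covariance $C$ is the matrix form of the temperature of Ref. [4].

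These equations are solved by summing or integrating along fluid trajectories. The slip propagator $\Phi_s$ over a time $s$ satisfies $|\Phi_s|\le e^{-(\gamma-\lambda)s}$. Each derivative with respect to the base point costs at most $e^{\lambda s}$ times a polynomial in $s$. The terms of $C$ are multiples of $\Phi_s\Phi_s^T$, and those of $N$ are an inverse fluid Jacobian times $\Phi_s$.

Thus for $\gamma>2\lambda$, $C$ is twice continuously differentiable and $N$ is continuous. Also $C\ge I$ for maps and $C\ge\gamma(\gamma+\lambda)^{-1}I$ for flows. We write
$$\mathcal F(\rho)=M\nabla\rho+\rho\beta,$$
with $M$ and $\beta$ bounded. Let $\mathcal I$ be the space of first integrals: those $\phi\in H^1(X)$ with $\phi\circ T=\phi$, or with $D_t\phi=0$.

**Theorem 1.** *Let $\gamma>2\lambda$. There is exactly one $\rho_0\in\mathcal I$ with $\int\rho_0=1$ and*
$$\int\nabla\phi\cdot\mathcal F(\rho_0)=0\qquad\text{for all }\phi\in\mathcal I. \tag{8}$$
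*As $\sigma\to0$, $\rho_\sigma\to\rho_0$ in $L^2(X)$. In particular, the limit is uniform if and only if $\int\nabla\phi\cdot\beta=0$ for all $\phi\in\mathcal I$.*

The proof compares $f$ with a density that is almost stationary. Let $G(x,z)$ be the centered Gaussian density in $z$ with covariance $C$, so that $\mathcal A_0G=0$. Let $W(z)=\exp(-\sqrt{1+|z|^2})$.

**Lemma 1.** *There are constants $c_0,R$ and, for small $\sigma$, functions $m$ such that*
$$m\ge\tfrac12G+\sigma^2W,\qquad |m-G|\lesssim\sigma W,\qquad \mathcal A_\sigma m\le\sigma^2\big(c_0\mathbf 1_{|z|\le R}-W\big).$$

*Proof.* Put $\mathcal A'=\partial_\sigma\mathcal A_\sigma|_{\sigma=0}$. Then $\mathcal A'G$ is $G$ times an odd polynomial in $z$ of degree at most three, with $C^1$ coefficients. Its Fourier transform in $z$ is $p(x,\zeta)e^{-\zeta\cdot C\zeta/2}$, where $p$ is again odd and at most cubic.

Evolution for a time $s$ at $\sigma=0$ replaces $p$ by $p(x_{-s},\Phi_s^T\zeta)$, where $x_{-s}$ is the earlier fluid position. Since $p$ has no constant term, the $C^1$ norm of the coefficients decays like $e^{-(\gamma-2\lambda)s}$, up to a polynomial factor. Summing or integrating over $s\ge0$ gives a function $G_1$ of the same form with $\mathcal A_0G_1=-\mathcal A'G$.

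It follows that
$$|\mathcal A_\sigma(G+\sigma G_1)|\lesssim\sigma^2W.$$
For flows the left side is $\sigma^2|z\cdot\nabla G_1|$. For maps, expand Eq. (4) in $\sigma$ to second order on $G$ and to first order on $G_1$; the remainders have Gaussian bounds.

Next, $\mathcal A_\sigma W\le c_1\mathbf 1_{|z|\le R}-W/2$ for suitable $c_1$ and $R$. For flows this follows from $z\cdot\Gamma z\ge(\gamma-\lambda)|z|^2$. For maps, fix $1<a<e^{\gamma-\lambda}$. The bound $e^{a|z'|}g(z'-Kz)\lesssim\exp(ae^{\lambda-\gamma}|z|)$ gives $P_\sigma W\lesssim e^{-a|z'|}$, which suffices.

Take $m=G+\sigma G_1+L\sigma^2W$ with $L$ large. The lower bound follows from $2\sigma|G_1|\le G+\sigma^2G_1^2/G$ and $G_1^2/G\lesssim W$. ∎

To measure spatial regularity, put $v=(1-\sigma^2\Delta)^{-1}\rho$ and
$$[\rho]^2=\|\nabla v\|^2+\sigma^2\|\nabla^2v\|^2 .$$
This is the quadratic form with Fourier multiplier $|\ell|^2/(1+\sigma^2|\ell|^2)$.

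**Lemma 2.** *Write $\rho=\rho_\sigma$ and $f=\rho G+\sigma q$. Then*
$$\int q^2/W+[\rho]^2\lesssim\|\rho\|^2 .$$
*For flows, also $\|D_tv\|\lesssim\|\rho\|$.*

*Proof.* Set $h=f/m$, $r=\int hG\,dz$, and $H^2=\int h^2G$.

*Step 1: dissipation.* For flows define $\mathcal D=2\gamma\int|\nabla_zh|^2m$. For maps define
$$\mathcal D=\int[h(Tx,z')-h(x-\sigma z,z)]^2\,m(x-\sigma z,z)\,g\big(z'-K(x-\sigma z)z\big).$$
We claim that $H$ is finite and
$$\mathcal D+\sigma^2\int h^2W\lesssim\sigma^2H^2. \tag{9}$$

For maps, $\int h^2m\le\sigma^{-2}\int f^2/W<\infty$. Expanding the square and using $P_\sigma(hm)=hm$ gives $\mathcal D=\int h^2\mathcal A_\sigma m$. Lemma 1 now gives Eq. (9).

For flows, use the identity
$$\mathcal A_\sigma\big(m\,b(h)\big)=(b-hb')\,\mathcal A_\sigma m+\gamma b''|\nabla_zh|^2m .$$
Take $b=h^2$ for $h\le h_*$, continued linearly beyond, so that $hb'-b=\min(h,h_*)^2$. Since $mb(h)\le2h_*f$ is integrable, the left side integrates to zero in the limit of expanding cutoffs in $z$. Apply Lemma 1 and let $h_*\to\infty$. The remaining term $\int_{|z|\le R}h^2$ is finite because $f$ is smooth, and Eq. (9) follows.

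*Step 2: local equilibrium.* We next show that
$$\int(h-r)^2G\lesssim\sigma^2H^2. \tag{10}$$
For flows this follows from Eq. (9) and the Gaussian Poincaré inequality.

For maps, let $F(x,z,z')=G(x,z)g(z'-K(x)z)$. The $x$-gradient of $\sqrt F$ has a Gaussian bound in $(z,z')$, so
$$F(x,z,z')\le2F(x-\sigma z,z,z')+O(\sigma^2)\,W(z)W(z').$$
With $m\ge G/2$ and Eq. (9), this gives
$$\int[h(Tx,z')-h(x-\sigma z,z)]^2F(x,z,z')\lesssim\sigma^2H^2. \tag{11}$$

At fixed $x$, $F$ is the Gaussian law of the pair $(z,z')=(z,Kz+\eta)$. The correlation between arbitrary functions of two jointly Gaussian vectors is at most the largest correlation between linear functions of them [12]. Here that number is uniformly below one, because $KCK^T$ is bounded. Hence Eq. (11) bounds the $x$-integrated variances of both $h(Tx,z')$ and $h(x-\sigma z,z)$ by $O(\sigma^2H^2)$. The first of these bounds is Eq. (10).

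In both models, $f-rG=(h-r)G+h(m-G)$. Equations (9) and (10) therefore give $\int(f-rG)^2/W\lesssim\sigma^2H^2$, and so $\|\rho-r\|\lesssim\sigma H$. Since $H^2=\|r\|^2+\int(h-r)^2G$, we obtain $H\lesssim\|\rho\|$ for small $\sigma$. This proves the bound on $q$.

*Step 3: regularity for maps.* Since $G\gtrsim g$, the second variance bound also holds with $z$ distributed by $g$. By Eq. (10) we may replace $h(x-\sigma z,z)$ in it by $r(x-\sigma z)$. Parseval's identity yields
$$\sum_\ell\big(1-e^{-\sigma^2|\ell|^2}\big)|\hat r_\ell|^2=\int\operatorname{Var}_g r(x-\sigma z)\,dx\lesssim\sigma^2H^2 .$$
As $1-e^{-s}\ge s/(1+s)$, we get $[r]\lesssim H$. Finally, $[\rho-r]\le\sigma^{-1}\|\rho-r\|\lesssim H$.

*Step 4: regularity for flows.* Put $j_\sigma=\int zq\,dz$ and $p_\sigma=\int zz^Tq\,dz$, whose norms are $O(\|\rho\|)$. The first two moment equations are
$$D_t\rho+\sigma^2\operatorname{div}j_\sigma=0,\qquad D_tj_\sigma+\Gamma j_\sigma+\operatorname{div}(\rho C)+\sigma\operatorname{div}p_\sigma=0. \tag{12}$$
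The commutator identity $[\Delta,D_t]v=\operatorname{div}(2S\nabla v)$ turns the first into
$$D_tv=-\sigma^2(1-\sigma^2\Delta)^{-1}\operatorname{div}(j_\sigma+2S\nabla v).$$
Thus $D_tv$ and $D_t\nabla v=\nabla D_tv-J^T\nabla v$ have norms $O(\|\rho\|+[\rho])$.

Test the second equation against $\nabla v$, as in the hypocoercivity method of Ref. [13]. Substituting $\rho=v-\sigma^2\Delta v$ and integrating by parts gives, for some $c>0$,
$$\int\nabla v\cdot\operatorname{div}(\rho C)\ge(c-O(\sigma))[\rho]^2-O(\|\rho\|\,[\rho]).$$
After moving derivatives onto $\nabla v$, the other three terms are $O(\|\rho\|^2+\|\rho\|[\rho])$. Hence $[\rho]\lesssim\|\rho\|$. ∎

## V. Vanishing Noise

We now complete the proof of Theorem 1.

*Compactness.* By Lemma 2, $\|v\|_{H^1(X)}\lesssim\|\rho_\sigma\|$ and $\|\rho_\sigma-v\|\lesssim\sigma\|\rho_\sigma\|$. Suppose that $\|\rho_\sigma\|\to\infty$ along a sequence. By Rellich's theorem, a subsequence of $\rho_\sigma/\|\rho_\sigma\|$ would converge to a function with $L^2$ norm one and $L^1$ norm zero, which is impossible.

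So every sequence $\sigma\to0$ has a subsequence along which $\rho_\sigma\to\rho_0\in H^1(X)$ in $L^2$, and $j_\sigma=\int zq\,dz\rightharpoonup j$ in $L^2$.

*The limit for flows.* For $\phi\in H^1(X)$, Eq. (12) gives
$$-\sigma^{-2}\int\rho_\sigma D_t\phi\to\int\nabla\phi\cdot j,\qquad D_tj+\Gamma j=-\operatorname{div}(\rho_0C). \tag{13}$$
Thus $\rho_0\in\mathcal I$, and $\int\nabla\phi\cdot j=0$ for $\phi\in\mathcal I$.

For such $\phi$, put $\chi=N^T\nabla\phi$. Since $D_t\nabla\phi=-J^T\nabla\phi$, Eq. (6) gives
$$-D_t\chi+\Gamma^T\chi=\gamma\nabla\phi. \tag{14}$$
The operator $D_t$ is skew-adjoint, so $0=\gamma\int\nabla\phi\cdot j=-\int\chi\cdot\operatorname{div}(\rho_0C)$. This is Eq. (8).

*The limit for maps.* Write $\partial^\sigma\phi=\sigma^{-1}[\phi(x+\sigma z)-\phi(x)]$. Stationarity of the mean of $\phi\circ T^{-1}$ gives
$$\sigma^{-2}\int(\phi\circ T^{-1}-\phi)\rho_\sigma=\sigma^{-1}\int f\,\partial^\sigma\phi=\int q\,\partial^\sigma\phi-\frac12\int\partial^\sigma(\rho_\sigma G)\,\partial^\sigma\phi .$$
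For the second equality we averaged the $\rho_\sigma G$ term with its image under $(x,z)\mapsto(x+\sigma z,-z)$, using that $G$ is even in $z$.

For $\phi\in H^1$, $\partial^\sigma\phi\to z\cdot\nabla\phi$ strongly in $L^2(W\,dx\,dz)$. At fixed $z$, Parseval's identity gives $\|\partial^\sigma\rho_\sigma\|\lesssim(1+|z|)[\rho_\sigma]$. Hence $\partial^\sigma(\rho_\sigma G)$ is bounded in $L^2(W^{-1}dx\,dz)$, and converges weakly there to $z\cdot\nabla(\rho_0G)$. Therefore
$$\sigma^{-2}\int(\phi\circ T^{-1}-\phi)\rho_\sigma\to\int\nabla\phi\cdot\big[j-\tfrac12\operatorname{div}(\rho_0C)\big]. \tag{15}$$
In particular $\rho_0\in\mathcal I$, and the right side vanishes for $\phi\in\mathcal I$.

For smooth $\chi$, stationarity of the mean of $\chi(T^{-1}x)\cdot z$ gives
$$\int f\,\partial^\sigma\chi\cdot Kz=\int(\chi\circ T^{-1}-K^T\chi)\cdot j_\sigma .$$
In the limit this says that
$$j\circ T-Kj=-\operatorname{div}(\rho_0KC). \tag{16}$$
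Now take $\chi=N^T\nabla\phi$ with $\phi\in\mathcal I$. Equation (7) and $\nabla\phi=DT^T(\nabla\phi\circ T)$ give
$$\chi\circ T^{-1}-K^T\chi=\nabla\phi. \tag{17}$$
Pairing Eq. (16) with $\chi$ gives $\int\nabla\phi\cdot j=-\int\chi\cdot\operatorname{div}(\rho_0KC)$. With Eq. (15), this is Eq. (8).

*Coercivity.* For $\phi\in\mathcal I$ and $\chi=N^T\nabla\phi$, we have
$$\int\nabla\phi\cdot M\nabla\phi=\|\chi\|^2\gtrsim\|\nabla\phi\|^2. \tag{18}$$

For flows, $M=NC$. By Eq. (14) the left side equals
$$\frac1{2\gamma}\int\chi\cdot(D_tC+\Gamma C+C\Gamma^T)\chi=\|\chi\|^2.$$
Pairing Eq. (14) with $\nabla\phi$ gives $\gamma\|\nabla\phi\|^2=\int\chi\cdot(\Gamma-J^T)\nabla\phi$, whence the inequality.

For maps, $M=C+2NKC$. Completing the square with Eq. (17) turns the left side into $\int\chi\cdot(C\circ T-KCK^T)\chi=\|\chi\|^2$. Equation (17) also gives $\|\nabla\phi\|\le2\|\chi\|$.

*Uniqueness.* We use the truncation argument of the weak maximum principle [14]. Let $w$ be the difference of two solutions, and test with $\phi=\min(w^+,\delta)\in\mathcal I$. By Eq. (18),
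$$\|\nabla\phi\|\lesssim\delta\,|\{0<w<\delta\}|^{1/2}.$$
As $\delta\to0$, $\phi/\delta$ tends to $\mathbf 1_{w>0}$ while its gradient tends to zero. This indicator is thus an invariant function with zero spatial gradient, and so is constant. Since $\int w=0$, we conclude that $w=0$.

All subsequences therefore have the same limit, and Theorem 1 is proved. ∎

## VI. Small Stokes Numbers

Let $\Pi Q$ be the element of $\mathcal I$ with zero mean that minimizes $\|\nabla(Q-\phi)\|$ over $\phi\in\mathcal I$.

**Theorem 2.** *As $\gamma\to\infty$, in $H^1(X)$,*
$$\rho_0=1-\tfrac92\,\mathrm{St}^2\,\Pi Q+O(\mathrm{St}^3)\qquad\text{for the flow (2)}, \tag{19}$$
$$\rho_0=1+2e^{-\gamma}\,\Pi Q+O(e^{-2\gamma})\qquad\text{for the map (5)}. \tag{20}$$
*Moreover, for any $A>0,B,\omega$, or any $k\ne0$, and for every sufficiently large $\gamma$,*
$$\liminf_{\sigma\to0}\sigma^{-2}\|\rho_\sigma-1\|_{L^1}>0. \tag{21}$$

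*Proof.* For flows put $\tau=1/\gamma$. Iterating Eq. (6) gives
$$C=I-\tau S+\tau^2C_2+O(\tau^3),\qquad C_2=\tfrac12(D_tS+JS+SJ^T),\qquad N=I-2\tau J+O(\tau^2).$$
The remainders solve the same linear equations with smooth sources. The bounds of Section IV therefore control them, in $C^1$ for $C$ and uniformly for $N$. Hence
$$\beta=-\tfrac12\tau\Delta u+\tau^2\beta_*+O(\tau^3),\qquad \beta_*=\operatorname{div}C_2+J\Delta u .$$
The first term is divergence-free, so it does not contribute to $\int\nabla\phi\cdot\beta$.

Put $Y=\operatorname{tr}(J\Delta J)$ and $Z=\sum_l\operatorname{tr}[(\partial_lJ)^2]$. Incompressibility gives
$$\operatorname{div}(J\Delta u)=\operatorname{div}(D_t\Delta u)=Y,\qquad \operatorname{div}\operatorname{div}(D_tS)=Y+Z,\qquad \operatorname{div}\operatorname{div}(JS)=\tfrac12Y+Z .$$
So for any flow, $\operatorname{div}\beta_*=2Y+\frac32Z$.

For the flow (2), $\Delta J=-2J$ and $\operatorname{tr}J^2=2Q$, so $Y=-4Q$. The identity $2Y+2Z=\Delta\operatorname{tr}J^2=-8Q$ then gives $Z=0$. Thus $\operatorname{div}\beta_*=2\Delta Q$, and
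$$\int\nabla\phi\cdot\beta_*=2\int\nabla\phi\cdot\nabla Q .$$

For maps, Eq. (7) gives $C=I+O(e^{-2\gamma})$ in $C^1$ and $N=(DT)^{-1}+O(e^{-\gamma})$. Hence
$$\beta=e^{-\gamma}\beta_*+O(e^{-2\gamma}),\qquad \beta_*=2(DT)^{-1}\operatorname{div}(DT\circ T^{-1}).$$
For the map (5), the divergence in this formula is $-2\pi k\sin2\pi(x_2-x_1)\,(1,1)$, and $(DT)^{-1}$ sends $(1,1)$ to $(1,0)$. Thus $\operatorname{div}\beta_*=8\pi^2Q\circ T^{-1}$. For $\phi\in\mathcal I$, invariance gives
$$\int\nabla\phi\cdot\beta_*=-8\pi^2\int\phi Q=-2\int\nabla\phi\cdot\nabla Q .$$

Let $(\epsilon,\theta)$ be $(\tau^2,\tau)$ for flows and $(e^{-\gamma},e^{-\gamma})$ for maps. Both $M-I$ and $\beta$ are $O(\theta)$. The function $w=\rho_0-1$ has zero spatial mean at all times. Testing Eq. (8) with $w$ and using the Poincaré inequality gives $\|\nabla w\|=O(\epsilon)$. Equation (8) then reads
$$\int\nabla\phi\cdot(\nabla w+\epsilon\beta_*)=O(\epsilon\theta)\|\nabla\phi\|\qquad\text{for }\phi\in\mathcal I,$$
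which proves Eqs. (19) and (20).

Equation (21) is immediate if $\rho_0\not\equiv1$, so suppose $\rho_0\equiv1$. For flows, Eq. (13) and $\|(D_t+\Gamma)^{-1}\|\le(\gamma-\lambda)^{-1}$ give
$$j=\tfrac12\tau^2\Delta u-\tau^3\big[\operatorname{div}C_2+\tfrac12(D_t+J)\Delta u\big]+O(\tau^4).$$
For fixed smooth $\phi$, the limit in Eq. (13) is therefore $-\tau^3\int\nabla\phi\cdot\beta_*+O(\tau^4)$. For maps, Eq. (16) shows that the limit in Eq. (15) is $-\frac12e^{-\gamma}\int\nabla(\phi\circ T)\cdot\beta_*+O(e^{-2\gamma})$.

Since $\operatorname{div}\beta_*\not\equiv0$, we can choose $\phi$ so that the limit is nonzero for all large $\gamma$. But the left sides of Eqs. (13) and (15) are bounded by a constant times $\sigma^{-2}\|\rho_\sigma-1\|_{L^1}$. ∎

## VII. KAM Islands

If the fluid motion is ergodic, Theorem 1 gives $\rho_0\equiv1$. Regular islands change this conclusion, however complicated the surrounding chaos may be.

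**Theorem 3.** *Consider the flow (2) with $A,\omega$ fixed and $|B|$ sufficiently small. Or consider the map (5) with $0<k<4$, or with $9<k^2-4\pi^2n^2<16$ for some integer $n\ge1$.*

*(a) We have $\Pi Q\ne0$. The limit $\rho_0$ is nonuniform for all $\gamma>2\lambda$, except possibly on a bounded set with no accumulation point in $(2\lambda,\infty)$.*

*(b) There is an invariant island core $U$ on whose boundary $\rho_0$ is constant. For large $\gamma$ and some $c>0$, the mean of $\rho_0$ over $U$ exceeds this boundary value by at least $c\,\mathrm{St}^2$ in the flow. In the map it falls below the boundary value by at least $c\,e^{-\gamma}$.*

These ranges include both values used in Ref. [2], $k=2$ and $k=7$.

*Proof.* We use the KAM theorem with smooth interpolation of the invariant circles [15–17]. It applies to an analytic, exact area-preserving map in each of three situations:

1. The map is a small perturbation of an integrable map with nonzero twist.
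2. The map has a fixed point with normal form $\zeta\mapsto\zeta e^{i(\alpha_0+\alpha_1|\zeta|^2)}+O(|\zeta|^4)$, where $\alpha_1\neq0$. The conclusion then holds arbitrarily near that point.
3. The map is the time-$s$ map of an integrable Hamiltonian with nonzero twist, up to an analytic error $O(s^2)$, with $s$ small.

In each case there are smooth coordinates $(\vartheta,\iota)$ on an annulus and a compact set $E$ of positive length such that the circles $\iota\in E$ are invariant. The motion on each is smoothly conjugate to an irrational rotation.

For the flow at $B=0$, the frequency at distance $r$ from the vortex center is $A(1-r^2/4+\cdots)$. So case 1 applies to the period map on a small annulus around the center.

For the map, let $b=\sqrt{k^2-4\pi^2n^2}$, with $n=0$ when $k<4$. There is a fixed point with $x_1=0$, $k\sin2\pi x_2=2\pi n$, and $Q=-b$. If $y$ is $2\pi$ times the displacement of $x_2$, then
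$$y_{i+1}+y_{i-1}=(2-b)y_i-\pi n\,y_i^2+\tfrac b6y_i^3+\cdots .$$
Substituting $y_i=r\cos i\alpha+r^2(a_0+a_2\cos2i\alpha)+\cdots$ gives
$$2\cos\alpha=2-b+r^2\left[\frac b8+\frac{\pi^2n^2(5-2b)}{2b(3-b)}\right]+\cdots,$$
with the second term in brackets absent when $n=0$. The bracket is positive in the stated ranges. The only resonances of order at most four occur at $k=2$ and $k=3$. At $k=3$ the resonant quadratic term vanishes because the map is odd. So case 2 applies unless $k=2$.

At $k=2$, the fourth iterate is
$$(y_0,y_1)\mapsto\big(y_0-\tfrac23y_1^3,\ y_1+\tfrac23y_0^3\big)+O(|y|^5).$$
After rescaling by $\delta$, this is the time-$\delta^2$ map of $(y_0^4+y_1^4)/6$, up to $O(\delta^4)$. The frequency of that Hamiltonian is proportional to the cube root of the action, so case 3 applies. Each resulting circle meets its image under $T$, since the two enclose equal areas around the fixed point. Minimality under $T^4$ then forces them to coincide.

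In all cases we have nested invariant circles in $\{Q<0\}$. Let $U$ be the disk inside the outermost one. Define $\phi_*=|E\cap[\iota,\infty)|$ on the annulus, extended by constants inside and outside. This function is Lipschitz, nonnegative, not identically zero, and zero outside $U$. It is invariant because it is constant on each invariant circle and on each gap between them. For the flow, transport $U$ and $\phi_*$ through one period; for small $B$ the tube stays in $\{Q<0\}$.

Put $V=\Pi Q$. For $\phi\in\mathcal I$,
$$\int\nabla V\cdot\nabla\phi=\nu\int Q\phi. \tag{22}$$
Taking $\phi=\phi_*$ shows that $V$ is not constant on $U$. It also shows, by Section VI, that $\int\nabla\phi_*\cdot\beta\ne0$ for large $\gamma$. This integral is analytic in $\gamma$ for $\operatorname{Re}\gamma>2\lambda$, since the series and integrals defining $\beta$ converge locally uniformly there. Theorem 1 now gives (a).

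The trace on $\partial U$ of any element of $\mathcal I$ is invariant, and hence constant. Let $V_*$ be the trace of $V$, and take $\phi=(V-V_*)^+\mathbf 1_U$ in Eq. (22). Then $\|\nabla\phi\|^2=\nu\int Q\phi\le0$, so $V\le V_*$ on $U$. Since $V$ is not constant there, its mean over $U$ is strictly less than $V_*$. Means and traces are continuous on $H^1$, so Eqs. (19) and (20) give (b). ∎

## VIII. Steady Cells

For the steady flow we can close the gap between $2\lambda$ and the separation threshold, with no exceptional values.

**Theorem 4.** *For the flow (2) with $B=0$ and any $\gamma>A$, no sequence $\rho_\sigma$ with $\sigma\to0$ converges weakly to the uniform distribution.*

*Proof.* Suppose that one does. The second moments $\Sigma_\sigma=\int zz^Tf\,dz$ are bounded in $L^1$, and satisfy
$$D_t\Sigma_\sigma+\Gamma\Sigma_\sigma+\Sigma_\sigma\Gamma^T=2\gamma\rho_\sigma I+O(\sigma)$$
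in distributions. For $\gamma>\lambda$ the limiting equation has only one solution among finite measures, by Duhamel's formula. So $\Sigma_\sigma$ converges weakly to $C$.

On a small invariant disk around the origin the strain is as small as we please. There $C$ and $N$ have three continuous derivatives. Let $\phi\ge0$ be a nonzero smooth first integral supported in this disk, and put $\chi=N^T\nabla\phi$. By Eq. (14), the generator of Eq. (1) sends $\gamma\phi+\sigma\chi\cdot z$ to $\sigma^2z_iz_l\partial_l\chi_i$. Stationarity and passage to the limit give
$$0=\int C_{il}\,\partial_l\chi_i=\int\phi\,\operatorname{div}\beta. \tag{23}$$

It remains to evaluate $\operatorname{div}\beta$ at the origin. Let $\mathsf R$ be rotation by a right angle, so that $u=A\mathsf Rx+O(|x|^3)$ and $N(0)=\gamma(\gamma+2A\mathsf R)^{-1}$. By parity, $C=I+\hat C+O(|x|^3)$ with $\hat C$ quadratic. With $\vartheta$ the polar angle, Eq. (6) gives, to quadratic order,
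$$A\partial_\vartheta\hat C+2\gamma\hat C+A(\mathsf R\hat C-\hat C\mathsf R)=-2S .$$
Taking the trace shows that $\hat C$ is traceless, so it anticommutes with $\mathsf R$. Taking the divergence, and using $2\operatorname{div}S=-2u$, gives
$$(A\partial_\vartheta+2\gamma+3A\mathsf R)\operatorname{div}\hat C=2A\mathsf Rx .$$
The unique linear solution is $\operatorname{div}\hat C=A(\gamma+2A\mathsf R)^{-1}\mathsf Rx$. Therefore
$$\operatorname{div}\beta(0)=\gamma A\operatorname{tr}\big[(\gamma+2A\mathsf R)^{-2}\mathsf R\big]=\frac{8A^2\gamma^2}{(\gamma^2+4A^2)^2}>0 .$$
For a small enough disk this contradicts Eq. (23). ∎

For large $\gamma$ the last expression is $8A^2/\gamma^2$, in agreement with the separate calculation of Section VI.

## IX. Discussion and Conclusions

The inhomogeneity observed in Ref. [2] has no lower threshold in Stokes number. Where there are suitable KAM islands, it does not even need noise of finite amplitude. Noise acting on a slip with position-dependent relaxation produces both a drift and a diffusion of order $\sigma^2$. Their balance across invariant tori does not depend on $\sigma$, and Eq. (8) determines it. By contrast, the limiting density is constant on every ergodic component of positive volume, so filaments within such a component fade with the noise.

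The results also mark a limit to the analogy between maps and flows. At strong drag the contrast is quadratic in the Stokes number in the flow, and favors the vortex cores. In the map it is of order $e^{-\gamma}$, and depletes the island cores.

Our conclusions concern the models (1) and (3). We have not included the Faxén and history forces, which may compete with this effect for a real sphere. Apart from Theorem 4, we have also not treated $\gamma\le2\lambda$. The histograms of Ref. [2] were computed in that range, so our theorems neither describe nor contradict their filaments. Determining the weak-noise limit there, where the slip covariance may fail to be smooth, remains open.
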